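\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\incl}{\hookrightarrow}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\p}[1]{\medskip\paragraph{{\bf #1}}}

\title{Convex Rings and Brunnian Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a link of convex planar curves in $\R^3$ is trivial unless it contains a Hopf link or the Borromean rings. Hence the Borromean rings are the only Brunnian link that can be built from convex curves, which was previously known for links of at most five components. We also classify the Brunnian links of convex spheres in every dimension. The proofs rest on a way of shrinking all the components at once, modeled on the canonical shrinking of Euclidean circles. The same method shows that the space of convex trivial links in $\R^3$ has the weak homotopy type of the space of all smooth trivial links.
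\end{abstract}

\maketitle

\section{Introduction}

A link is {\it trivial\/} if its components bound disjoint embedded disks, and a nontrivial link of three or more components is {\it Brunnian\/} if all its proper sublinks are trivial. The classical example, the Borromean rings, can be made from three ellipses. It cannot be made from three Euclidean circles, because pairwise unlinked circles always form a trivial link by Lemma~3.2 of [FS]. This paper is about {\it convex links}, those in which each component is a convex curve lying in some plane. Which Brunnian links are convex? Our main result gives the answer.

\begin{main}\label{one}
A convex link in $\R^3$ is trivial if and only if no two of its components form a Hopf link and no three form the Borromean rings. In particular, the Borromean rings are the only convex Brunnian link in $\R^3$.
\end{main}

The problem goes back to Howards [H1], who proved the last statement for links of three or four components. Davis [D] treated five components; see also [DHNP]. As far as we know, the problem has remained open for every larger number.

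The theorem says that a convex link is trivial as soon as its linking numbers and its Milnor triple linking numbers vanish. These are invariants of link homotopy [Mi] and of concordance [Ca], so a convex link that is slice or homotopically trivial is actually trivial. We will work with smooth curves. This loses nothing, since any convex curve can be made smooth by a small ambient isotopy moving it radially in its plane.

\p{Higher dimensions.} In $\R^d$ one can form convex links from the boundaries of convex disks of dimensions between $2$ and $d-1$, not necessarily all equal. Writing $d=p+q+r$ with $p,q,r\ge1$ and using coordinates $(x,y,z)\in\R^p\times\R^q\times\R^r$, there is a generalized Borromean link $B(p,q,r)$ with components
\[
\{x=0,\ \tfrac14|y|^2+|z|^2=1\},\quad
\{y=0,\ \tfrac14|z|^2+|x|^2=1\},\quad
\{z=0,\ \tfrac14|x|^2+|y|^2=1\}.
\]
Examples of this kind appear in [Ma] and [DHNP], while round spheres form no Brunnian links at all [H2]. We show that there are no further convex examples.

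\begin{main}\label{two}
A convex link in $\R^d$ is trivial if and only if all its sublinks of at most three components are trivial. Up to isotopy, the convex Brunnian links in $\R^d$ are exactly the links $B(p,q,r)$ with $p+q+r=d$.
\end{main}

\p{Delta moves.} A {\it delta move\/} on a link diagram looks like the third Reidemeister move, except that the three strands pass over one another cyclically, both before and after the move. Any link in $\R^3$ with vanishing linking numbers can be made trivial by delta moves [MN]. For convex links we find the exact number of moves needed, which gives a quantitative form of Theorem~\ref{one}.

\begin{main}\label{three}
For a convex link in $\R^3$ with all linking numbers zero, the least number of delta moves needed to reach the trivial link is the number of sublinks that are Borromean rings.
\end{main}

\p{Spaces of convex links.} Let $\LL_n$ be the space of smooth trivial links of $n$ components in $\R^3$. It contains the space $\C_n$ of convex trivial links, which in turn contains the space $\RR_n$ of trivial links of Euclidean circles. Brendle and Hatcher proved that $\RR_n\incl\LL_n$ is a homotopy equivalence ([BH], Theorem~1). This does not by itself show that the intermediate space $\C_n$ is even connected, but we will prove:

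\begin{main}\label{four}
The inclusions $\RR_n\incl\C_n\incl\LL_n$ are weak homotopy equivalences. In particular, every convex trivial link can be pulled apart through convex links.
\end{main}

\p{Prescribed shapes.} Cook [Co] conjectured that any three unknots, not all circles, can be arranged to form the Borromean rings. With rescaling allowed, this was proved for polygonal unknots in [H3]. In Section~\ref{shapes} we check it for smooth convex curves. Together with Theorem~\ref{one} this shows that similar copies of $n$ given smooth convex curves can form a Brunnian link exactly when $n=3$ and the curves are not all circles.

\p{Shrinking.} Our method is taken from [BH]. Pairwise unlinked circles in $\R^3$ bound disjoint hemispheres in $\R^4_+$, and slicing these at increasing heights shrinks all the circles without collisions. This observation is due to Freedman and Skora [FS]. Brendle and Hatcher made it work in families by stopping each circle just before it vanishes and letting the larger circles push it along.

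A convex curve has no preferred hemisphere, and the Borromean ellipses show that a substitute need not exist. We look for substitutes among the graphs of concave functions, which we call domes. Where two of the flat spanning disks meet, the link dictates which dome must be the higher one. We show in Section~\ref{pairs} that these requirements can conflict at a single point only if there is a Borromean sublink. If they never do, a partition of unity gives functions satisfying all of them. Adding one and the same steep paraboloid to these functions makes them concave and does not change their differences. This is carried out in Section~\ref{domes}, where Theorems \ref{one} and \ref{two} are proved. Theorems \ref{three} and \ref{four} are proved in Sections \ref{delta} and \ref{families}.

\section{Pairs and Triples.}\label{pairs}

By a {\it convex disk\/} in $\R^d$ we mean a compact convex set $D$ whose affine span $A$ has dimension between $2$ and $d-1$, and whose boundary $S$ in $A$ is smooth. We write $\Int D=D-S$. If a point of $\Int D$ is taken as origin, the {\it gauge\/} of $D$ is the positively homogeneous convex function $\gamma$ on $A$ with $D=\{\gamma\le1\}$. A convex link is a union of disjoint spheres $S_1,\dots,S_n$ bounding convex disks $D_i$, with spans $A_i$.

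Call the link {\it generic\/} if every nonempty intersection of some of the $A_i$'s has codimension equal to the sum of their codimensions. This can be achieved by small translations of the components. In this section we assume that {\it either the link is generic or $d=3$}. For $d=3$, studying the intersections of the flat disks is also the approach of [H1].

Say that $S_i$ {\it pierces\/} $D_j$, for $i\ne j$, if $S_i\cap D_j\ne\emptyset$. Two components form a {\it Hopf pair\/} if each pierces the disk of the other.

\begin{lem}\label{hopf}
A Hopf pair has linking number $\pm1$. When $d=3$ it is a Hopf link.
\end{lem}

\begin{proof}
Take points of $S_i\cap D_j$ and $S_j\cap D_i$. The first lies in $\Int D_j$ and the second in $\Int D_i$, so their midpoint is interior to both disks. Hence $D_i\cap D_j$ is a convex body in $A_i\cap A_j$, and its boundary is the disjoint union of the nonempty closed sets $S_i\cap D_j$ and $S_j\cap D_i$. A convex body with disconnected boundary is a segment, so $A_i\cap A_j$ is a line and $S_i\cap D_j$ is one point.

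By our standing assumption $A_i$ and $A_j$ are transverse. Their common line passes through $\Int D_i$, so it is transverse to $S_i$ within $A_i$. Thus $S_i$ meets $D_j$ once, transversely. For $d=3$ this makes $S_j$ a meridian of the unknot $S_i$.
\end{proof}

Suppose now that there are no Hopf pairs, and write $i\prec j$ if $S_i$ pierces $D_j$. If two disks meet and neither sphere pierces the other disk, then $D_i\cap D_j$ is compact and open in $A_i\cap A_j$, so $A_i\cap A_j$ is a point. This cannot happen when $d=3$. When it does happen, we declare $i\prec j$ if $i<j$. For any two disks that meet, exactly one of $i\prec j$ and $j\prec i$ now holds, and
\begin{equation}\label{inside}
i\prec j\quad\text{implies}\quad D_i\cap D_j\subset\Int D_j .
\end{equation}
A {\it Borromean point\/} is a point of $D_i\cap D_j\cap D_k$ where $i\prec j\prec k\prec i$.

\begin{lem}\label{borr}
Three components with a Borromean point form a link isotopic to $B(p,q,r)$, where $p,q,r$ are the codimensions of their disks. The three disks have only this point in common.
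\end{lem}

\begin{proof}
Say $1\prec2\prec3\prec1$. By (\ref{inside}) the compact set $D_1\cap D_2\cap D_3$ lies in the interior of each disk. It is therefore open in $A_1\cap A_2\cap A_3$, which must be a single point. By the standing assumption $p+q+r=d$, so there are positively oriented affine coordinates $(x,y,z)$ with
\[
A_1=\{x=0\},\qquad A_2=\{y=0\},\qquad A_3=\{z=0\}.
\]
In terms of gauges about the origin, (\ref{inside}) says that $\gamma_{i+1}<\gamma_i$ on $(A_i\cap A_{i+1})-\{0\}$, with subscripts mod $3$. Conversely, these inequalities force the three spheres to be disjoint. The gauges of $B(p,q,r)$ satisfy the same inequalities, so linear interpolation of gauges gives the desired isotopy.
\end{proof}

The next fact is classical, see [Ma], but a direct proof is short.

\begin{prop}\label{brunn}
The link $B(p,q,r)$ is Brunnian.
\end{prop}

\begin{proof}
Number the components in the order listed in the introduction, and fix a unit vector $e\in\R^q$. The sphere $S_2$ bounds the disk $D_2'$ which is the graph of
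\[
y=4\left(1-|x|^2-\tfrac14|z|^2\right)e
\]
over $D_2$. This disk misses $D_1$, since on it $x=0$ and $|z|\le1$ imply $|y|\ge3$. So $S_1\cup S_2$ is trivial, and the other two pairs are handled by permuting the roles of $x,y,z$ cyclically.

The sphere $S_3$ meets $D_1$ transversely in the $(q-1)$-sphere $\Sigma_1=\{x=0,\ |y|=1\}$. It meets $D_2'$ transversely in the $(p-1)$-sphere $\Sigma_2=\{|x|^2=w,\ y=4(1-w)e\}$, where $w$ is the unique root of $w/4+16(1-w)^2=1$ in $(0,1)$, a simple root. The flat disks bounded by $\Sigma_1$ and $\Sigma_2$ in the ball $D_3$ meet transversely in one point. A mod $2$ intersection number in a ball depends only on the boundaries, so $\Sigma_1$ and $\Sigma_2$ do not bound disjoint compact submanifolds of $D_3$.

If the link were trivial, the inclusion of $S_3$ would extend to a map $D_3\to\R^d-(S_1\cup S_2)$, which we could take transverse to $D_1$ and $D_2'$. The preimages of these two disks would be such disjoint submanifolds.
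\end{proof}

\section{Building Domes.}\label{domes}

A {\it dome\/} over a convex disk $D$ is a smooth function $f\colon D\to\R$ that vanishes on $S$ and has negative definite Hessian everywhere. It is positive on $\Int D$ and has a single critical point, its maximum. For $0\le u<\max f$ the set $\{f\ge u\}$ is a convex disk with positively curved boundary.

After a small isotopy, each disk of a convex link has a dome. Namely, let $\gamma$ be the gauge of $D$ about its centroid, and let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,\frac12]$ and $\chi(1)=1$. Then $1-\chi\circ\gamma$ is smooth and concave on $A$, and $S$ is its zero set and a regular level. For small $\e>0$ put
\begin{equation}\label{perturb}
g(\xi)=1-\chi(\gamma(\xi))-\e|\xi|^2
\end{equation}
and replace $D$ by $\{g\ge0\}$. Then $g$ is a dome over the new disk.

The real issue is to make the graphs of the domes disjoint.

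\begin{thm}\label{key}
Consider a convex link that is generic or lies in $\R^3$, and whose disks $D_i$ have domes $g_i$. If there are no Hopf pairs and no Borromean points, then there are domes $f_i$ over the $D_i$ such that $f_i<f_j$ on $D_i\cap D_j$ whenever $i\prec j$. In particular, the graphs of the $f_i$ in $\R^d\times[0,\infty)$ are disjoint.
\end{thm}

\begin{proof}
We arrange in turn the inequalities, the concavity, and the boundary values.

\smallskip\noindent
{\bf Step 1: Ordering.} For $\xi\in\bigcup D_i$ let $I(\xi)=\{\,i : \xi\in D_i\}$. Any two elements of $I(\xi)$ are related by $\prec$ in exactly one direction, and there are no cycles of length three. Hence $\prec$ is a total order on $I(\xi)$. Choose constants $a_1^\xi,\dots,a_n^\xi$ with $a_i^\xi<a_j^\xi$ whenever $i\prec j$ in $I(\xi)$. Choose also an open ball $U_\xi$ about $\xi$ that misses the disks not containing $\xi$.

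Finitely many of the $U_\xi$ cover $\bigcup D_i$. Take smooth functions $\rho_\xi\ge0$ with compact support in these balls and with sum $1$ near $\bigcup D_i$, and set
\[
h_i=\sum_\xi a_i^\xi\rho_\xi .
\]
If a point of $D_i\cap D_j$ lies in $U_\xi$, then $i,j\in I(\xi)$. It follows that $h_i<h_j$ on $D_i\cap D_j$ whenever $i\prec j$.

\smallskip\noindent
{\bf Step 2: Adding a paraboloid.} Put
\[
F_i(\xi)=h_i(\xi)+C-M|\xi|^2,
\]
with constants that do not depend on $i$. We take $M$ so large that every $F_i$ has negative definite Hessian, and then $C$ so large that $F_i>0$ on $D_i$. The inequalities of Step~1 hold for the $F_i$ as well.

\smallskip\noindent
{\bf Step 3: Lowering the edges.} Fix a smooth concave nondecreasing function $\psi$ with $\psi(s)=s$ for $s\le\frac12$ and $\psi(s)=1$ for $s\ge2$. The function $H(a,b)=a\,\psi(b/a)$ is concave for $a>0$. With $s=b/a$, its partial derivatives are $H_a=\psi(s)-s\psi'(s)$ and $H_b=\psi'(s)$. These are nonnegative and never both zero. For $N>0$ define
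\[
f_i=H(F_i,Ng_i)\qquad\text{on } D_i .
\]
This vanishes on $S_i$. Its Hessian is the sum of $H_a\Hess F_i+NH_b\Hess g_i$ and a negative semidefinite form, so $f_i$ is a dome. Also $f_i\le F_i$, with equality wherever $Ng_i\ge2F_i$.

By (\ref{inside}), the compact set $Q_j=\bigcup_{i\prec j}(D_i\cap D_j)$ lies in $\Int D_j$, where $g_j$ is positive. So we can choose $N$ such that $f_j=F_j$ near $Q_j$ for each $j$. For $i\prec j$ we then have $f_i\le F_i<F_j=f_j$ on $D_i\cap D_j$.
\end{proof}

For a round disk with center $c$ and radius $r$, the square of the height of its hemisphere is the dome $r^2-|\xi-c|^2$. This has the form in Step~2 with $h_i$ affine, so the theorem generalizes the hemispheres of [FS] and [BH].

\p{The shrinking process.} Given domes with disjoint graphs, let $m_i$ be the maximum of $f_i$, attained at the point $x_i$, and put
\[
S_i(u)=\{f_i=u\}.
\]
For each $u\ge0$ these sets are disjoint, and those with $u<m_i$ form a convex link $L(u)$. As $u$ increases, $L(u)$ changes only by isotopy except when $u$ passes some $m_i$. The point $x_i$ does not lie on $S_j(m_i)$ for $j\ne i$. So just before time $m_i$ the sphere $S_i(u)$ and its flat disk lie in a small ball about $x_i$ that misses all the other components. If several spheres vanish at the same time, their balls can be taken disjoint.

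Thus the link just before such a time is isotopic to the split union of a trivial link with the link just after. Since $L(u)$ is empty for large $u$, downward induction shows that {\it the original link $L(0)$ is trivial}.

\begin{proof}[Proof of Theorems \ref{one} and \ref{two}]
Let $L$ be a nontrivial convex link. After a small isotopy it is generic and its disks have domes. By Theorem~\ref{key} and the shrinking process, $L$ must have a Hopf pair or a Borromean point. By Lemmas \ref{hopf} and \ref{borr} it then contains two components with linking number $\pm1$, which form a Hopf link if $d=3$, or three components isotopic to some $B(p,q,r)$. Either sublink is nontrivial, the second by Proposition~\ref{brunn}. If $L$ is Brunnian, this sublink must be all of $L$, so $L$ is isotopic to $B(p,q,r)$.

Conversely, sublinks of trivial links are trivial, and each $B(p,q,r)$ is convex and Brunnian. For $d=3$ the only one is $B(1,1,1)$, the Borromean rings.
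\end{proof}

\section{Counting Delta Moves.}\label{delta}

When there are Borromean points we can still build domes whose graphs meet only over these points. Each meeting will cost one delta move.

\begin{proof}[Proof of Theorem \ref{three}]
Let $b$ be the number of Borromean sublinks. We start with the lower bound. For links with vanishing linking numbers, Milnor's integer $\bar\mu(ijk)$ depends only on the link homotopy class of the sublink with components $i,j,k$. It is $0$ for the trivial link and $\pm1$ for the Borromean rings [Mi]. A delta move preserves linking numbers, and it becomes an isotopy when any of its three strands is deleted. If two of the strands belong to the same component, the move is a link homotopy, since changing their crossing turns it into a Reidemeister move. So each move changes $\bar\mu$ for at most one triple of components, and at least $b$ moves are needed.

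For the upper bound, assume the link is generic and its disks have domes. There are no Hopf pairs. A triple of components is Borromean if it has a Borromean point, and is trivial otherwise, by the preceding two sections. No point lies in four disks, so there are exactly $b$ Borromean points. Choose the origin of $\R^3$ so that no Borromean point $P$, viewed as a vector, is orthogonal to any of the three lines $A_i\cap A_j$ through $P$.

Near such a point $P$ use the numbering and the coordinates $x,y,z$ from Lemma~\ref{borr}. In Step~1 of the proof of Theorem~\ref{key}, replace the constants on $U_P$ by the functions
\[
a_1^P=y^2,\qquad a_2^P=z^2,\qquad a_3^P=x^2,
\]
and choose the other balls so that their closures miss $P$. These functions satisfy the required strict inequalities on the three coordinate axes, except at $P$. Steps 2 and 3 now give domes whose graphs are disjoint except over the Borromean points. Near $P$ we have $f_i=F_i$ for $i=1,2,3$, since $P\in Q_i$. The shrinking process therefore runs as before, except that three strands pass through $P$ at the time $u_P=C-M|P|^2$. It remains to see that this is a delta move.

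By the choice of origin, we can multiply $x,y,z$ by nonzero constants so that near $P$
\[
C-M|\xi|^2=u_P+w+\text{quadratic terms},\qquad\text{where } w=x+y+z .
\]
Then $h_1,h_2,h_3$ are positive multiples of $y^2,z^2,x^2$. Project along $(1,1,1)$ and use $w$ as height. Let $\tau=u-u_P$. At $\tau=0$ the three strands are tangent at $P$ to the distinct lines $A_i\cap\{w=0\}$. So for small $\tau$, in a fixed small ball about $P$, any two of the projected strands cross exactly once, transversely.

Strands 1 and 2 meet the $z$-axis at points $z_1$ and $z_2$, both equal to $\tau+O(\tau^2)$. On this axis $h_1=0$ and $h_2=\kappa z^2$ with $\kappa>0$, so
\[
\eta:=z_1-z_2=\kappa\tau^2+O(\tau^3).
\]
This is positive for small $\tau\neq0$. The crossing of the projections occurs within distance $O(\eta)$ of these two points. There $dF_i=dw+O(\tau)$, so $w$ changes along each strand at the rate $O(\tau)$. Hence strand 1 is higher than strand 2 at the crossing by $\eta(1+O(\tau))>0$. In the same way strand 2 passes over strand 3, and strand 3 over strand 1, for both signs of $\tau$.

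Up to $O(\tau^2)$, the three crossings lie at the projections of $(0,0,\tau)$, $(\tau,0,0)$ and $(0,\tau,0)$. So as $\tau$ passes through $0$, the triangle they form shrinks to a point and reappears reversed. This is a delta move. We conclude that $b$ delta moves make the link trivial.
\end{proof}

\section{Rounding Families of Convex Rings.}\label{families}

In this section $d=3$. We number the components of our links. This replaces $\RR_n\subset\C_n\subset\LL_n$ by compatible finite covering spaces and has no effect on Theorem~\ref{four}, so we keep the same notation. The theorem will follow from:

\begin{prop}\label{round}
Every map from a closed smooth manifold $T$ to $\C_n$ is homotopic in $\C_n$ to a map with image in $\RR_n$.
\end{prop}

The proof uses the pushing idea from Section~2 of [BH]. A curve that is about to vanish is made very small and is then carried along by an ambient isotopy of the remaining curves. The order in which the curves vanish depends on the parameter, and we handle this by an induction on height.

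\begin{proof}
Let $D_i^t$ be the disks of the family, for $t\in T$. Applying (\ref{perturb}) with one small $\e$, we may assume they have domes $g_i^t$ varying continuously with $t$. Definiteness of the Hessians and disjointness of the curves are open conditions. So by approximating the planes and the functions, we may assume that everything is smooth in $t$.

\smallskip\noindent
{\bf Step 1: Domes in families.} The links are trivial, so they have no Hopf pairs or Borromean points. Since $d=3$, the relation $i\prec j$ means just that $S_i^t$ meets $D_j^t$, which is a closed condition on $t$. If it holds at $t_0$, then $j\prec i$ fails for all $t$ near $t_0$. Thus constants chosen at a point $(t_0,\xi)$, as in the proof of Theorem~\ref{key}, remain valid in a neighborhood of this point in $T\times\R^3$. A partition of unity on $T\times\R^3$ gives functions $h_i^t$. The sets $\{(t,\xi):\xi\in Q_j^t\}$ are compact, so $M$, $C$ and $N$ can be chosen independent of $t$.

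We obtain a smooth family of domes $f_i^t$ with disjoint graphs. Their maxima $m_i(t)$ and maximum points $x_i(t)$ are smooth in $t$. By compactness there is $\delta>0$ such that for all $t$ and all $i\ne j$,
\begin{equation}\label{gap}
m_i(t)>\delta\qquad\text{and}\qquad |f_i^t-f_j^t|>3\delta\ \text{ on } D_i^t\cap D_j^t .
\end{equation}

\smallskip\noindent
{\bf Step 2: Setting up the induction.} For an integer $\ell\ge0$, the {\it $\ell$th slice\/} is the family which for each $t$ consists of the curves $S_i^t(\ell\delta)$ with $m_i(t)\ge(\ell+1)\delta$. Call such a curve {\it small\/} if $m_i(t)\le(\ell+2)\delta$. The $i$th curve is present over a compact subset of $T$, and smoothness over this set will mean smoothness over a neighborhood of it. We prove the following statement by downward induction.

\smallskip
\begin{itemize}
\item[$(*_\ell)$] The $\ell$th slice has a smooth deformation through links of positively curved convex curves, ending with Euclidean circles, during which the disk of each small curve is disjoint from all the other curves.
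\end{itemize}
\smallskip

\noindent
The disks of two small curves are then disjoint as well, since two convex disks in $\R^3$ cannot meet without piercing. For large $\ell$ the slice is empty, and $(*_0)$ implies the proposition.

Assume $(*_{\ell+1})$ and write $\mu_i=m_i(t)/\delta-\ell$. The $\ell$th slice consists of the curves with $\mu_i\ge1$, and its small curves have $\mu_i\le2$. The $(\ell+1)$st slice consists of the curves with $\mu_i\ge2$, and its small curves have $\mu_i\le3$.

Choose a smooth function $a\colon\R\to[0,1]$ with $a(\mu)=0$ for $\mu\le\frac54$ and $a(\mu)=1$ for $\mu\ge\frac74$. We begin the deformation by raising the level of the $i$th curve linearly from $\ell\delta$ to $(\ell+a(\mu_i))\delta$, which is less than $m_i(t)$. The curves with $\mu_i\ge2$ stay at a common level, so they stay disjoint. If $\mu_i\le3$, then $f_i^t$ takes values in $[\ell\delta,(\ell+3)\delta]$ on the disk bounded by the $i$th curve. All the other curves have levels in this same interval, so by (\ref{gap}) they miss this disk.

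Call the resulting disks $E_i^{t,0}$. Those with $\mu_i\ge2$ span the $(\ell+1)$st slice. For these let $E_i^{t,s}$, $0\le s\le1$, be the deformation given by $(*_{\ell+1})$.

\smallskip\noindent
{\bf Step 3: Pushing.} Wherever $E_i^{t,s}$ has been defined, put
\[
X_i^{t,s}=E_i^{t,s}\ \text{ if }\mu_i\le3,\qquad X_i^{t,s}=\bdy E_i^{t,s}\ \text{ if }\mu_i>3 .
\]
These sets are disjoint for distinct $i$. Hence the sets
\[
Y_i=\{(t,s,\xi):\mu_i\ge2,\ \xi\in X_i^{t,s}\}
\]
are disjoint compact subsets of $T\times[0,1]\times\R^3$. For each $i$ separately, isotopy extension gives a vector field depending smoothly on $(t,s)$ whose flow carries $E_i^{t,0}$ to $E_i^{t,s}$ when $\mu_i\ge2$. This flow preserves $Y_i$. Multiply these fields by cutoff functions that equal $1$ near the $Y_i$ and have disjoint compact supports, and add the results. Integrating gives a smooth family of diffeomorphisms $\Phi^{t,s}$ of $\R^3$, starting from the identity, with
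\[
\Phi^{t,s}(X_i^{t,0})=X_i^{t,s}\qquad\text{when }\mu_i\ge2 .
\]
For $1\le\mu_i<2$ we take this equation as the definition of $X_i^{t,s}$. By compactness there is $\e>0$ such that any two of the sets $X_i^{t,s}$ are more than $2\e$ apart, for all $t$ and $s$.

The newly transported disks need not be flat, so we replace them by tiny flat ones. Fix $i$, suppose $1\le\mu_i\le3$, and drop $i$ and $t$ from the notation. Let $c^s=\Phi^s(x_i)$, a point of $X^s$. Let $\Lambda^s$ be the affine map that agrees with $\Phi^s$ to first order at $x_i$, and let $O^s$ be the round unit disk centered at $c^s$ in the plane of $\Lambda^s(E^0)$. When $\mu\ge2$ we have $\Phi^s(E^0)=E^s$, so this is also the plane of $E^s$.

Choose smooth functions $\beta\colon\R\to[0,1]$ and $\lambda\colon\R\to[\eta,1]$, with $\eta>0$ to be specified, such that
\[
\beta=0\text{ for }\mu\le\tfrac94,\quad \beta=1\text{ for }\mu\ge\tfrac52,\qquad
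\lambda=\eta\text{ for }\mu\le\tfrac52,\quad \lambda=1\text{ for }\mu\ge\tfrac{11}4 .
\]
Using Minkowski sums, define
\[
G^s=\beta E^s+(1-\beta)\bigl((1-s)\Lambda^s(E^0)+sO^s\bigr),\qquad
\widehat G^s=c^s+\lambda\,(G^s-c^s),
\]
where the first term of $G^s$ is omitted when $\beta=0$. For $\mu>3$ put $\widehat G^s=E^s$.

Support functions add under Minkowski sum, so each $\widehat G^s$ is a convex disk with smooth positively curved boundary, depending smoothly on $(t,s)$. It is round when $s=1$. If $\frac52\le\mu\le3$ then $\widehat G^s\subset E^s=X^s$. If $\mu\le\frac52$ then $\widehat G^s$ lies within $\e$ of $c^s$, provided $\eta$ is small enough. Thus the curves $\bdy\widehat G_i^{t,s}$ are disjoint, and each disk $\widehat G_i^{t,s}$ with $\mu_i\le3$ misses all the other curves.

Finally $G^0=E^0$, so for $\mu\le3$ we can pass from $E^0$ to $\widehat G^0$ by homotheties about $x_i$, staying inside $X^0$. Now perform in succession the raising of levels in Step~2, these homotheties, and the deformation $\widehat G^s$, reparametrizing time so that the result is smooth. This proves $(*_\ell)$.
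\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
We use the theorem of [BH] that $\RR_n\incl\LL_n$ is a homotopy equivalence. In particular $\RR_n$ is path-connected, and the proposition with $T$ a point shows that $\C_n$ is too. Also $\pi_k\C_n\to\pi_k\LL_n$ is surjective for $k\ge1$.

Suppose a map $S^k\to\C_n$ is nullhomotopic in $\LL_n$. By the proposition it is homotopic in $\C_n$ to a map into $\RR_n$. The latter map is nullhomotopic in $\LL_n$, hence in $\RR_n$. So the original map is freely nullhomotopic in $\C_n$, and therefore trivial in $\pi_k\C_n$. Thus $\C_n\incl\LL_n$ is a weak homotopy equivalence, and then so is $\RR_n\incl\C_n$.
\end{proof}

\section{Remarks on Shapes}\label{shapes}

Theorem~\ref{one} fails if even one component is exempted from the hypothesis, since any Brunnian link can be isotoped so that all its components but one are circles. In the other direction, one can ask which convex shapes actually occur in the Borromean rings.

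\begin{prop}
Given three smooth convex plane curves, there are similar copies of them in $\R^3$ that form the Borromean rings if and only if they are not all circles.
\end{prop}

\begin{proof}
Three circles are excluded by [FS]. For the converse, consider a chord of a convex disk that passes through its interior. Scale the disk so that the chord has length $2$, and write the boundary in polar coordinates $r(\theta)$ about the midpoint, with $r(0)=r(\pi)=1$. Associate to the chord the vector $v=(r'(0),r'(\pi))$. Turning the disk over about the chord replaces $v$ by $-v$. We need three observations.

\smallskip
(a) A longest chord is perpendicular to the curve at both ends, so it has $v=0$.

(b) The entries of $v$ are the reciprocals of the slopes of the curve at the ends of the chord. So for short chords parallel to the tangent at a point of positive curvature, $v$ is nonzero and its direction approaches that of $\pm(1,-1)$.

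(c) If the curve is not a circle, some chord has $v$ not a multiple of $(1,-1)$. For otherwise, reflection in the perpendicular bisector of any chord would interchange the tangent lines at its ends. Apply this to the chords from a point $P$ of positive curvature. Away from $P$ the curve would be everywhere tangent to the foliation of a half-plane by the circles tangent to the curve at $P$, so it would be one of these circles.

\smallskip
Suppose $D_1$ is not round. By these observations we can choose chords of the three disks with $v_1,v_2$ linearly independent and $v_3=0$. Turning disks over if necessary, we can find $\theta_1,\theta_2,\theta_3>0$ satisfying the strict triangle inequalities such that $\sum\theta_iv_i$ has both entries negative. There are then vectors $w_i\in\R^2$, indexed mod $3$, with
\[
w_i+\theta_iv_i<w_{i+1}\qquad\text{in both entries.}
\]

For small $\e>0$ choose linearly independent unit vectors $e_1,e_2,e_3$ with angle $\e\theta_i$ between $e_{i-1}$ and $e_i$. Place $D_i$ in the plane spanned by these two vectors, with its chord along $e_{i-1}$ and with $\theta$ increasing toward $e_i$. Translate it along the chord and rescale it so that the distances from the origin to its boundary in the directions $\pm e_{i-1}$ are $(1,1)+\e w_i$. In the directions $\pm e_i$ the distances are then
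\[
(1,1)+\e(w_i+\theta_iv_i)+O(\e^2).
\]
For small $\e$ these are less than the corresponding distances $(1,1)+\e w_{i+1}$ for $D_{i+1}$. So the three curves are disjoint, $1\prec2\prec3\prec1$, and the origin is a Borromean point. Lemma~\ref{borr} finishes the proof.
\end{proof}

\section{References}

\begin{list}{}{\setlength{\leftmargin}{48pt}\setlength{\labelwidth}{42pt}\setlength{\itemsep}{2pt}}

\item[{[BH]}] T.\,E.\ Brendle and A.\ Hatcher, Configuration spaces of rings and wickets, {\em Comment.\ Math.\ Helv.}\ 88 (2013), 131--162. arXiv:0805.4354.

\item[{[Ca]}] A.\,J.\ Casson, Link cobordism and Milnor's invariant, {\em Bull.\ London Math.\ Soc.}\ 7 (1975), 39--40.

\item[{[Co]}] M.\ Cook, Borromean ring links, web page,\\ www.paradise.caltech.edu/\~{}cook/Workshop/Math/Borromean/Borrring.html

\item[{[D]}] R.\,M.\ Davis, Brunnian links of five components, Master's thesis, Wake Forest University, 2005.

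\item[{[DHNP]}] B.\ Davis, H.\,N.\ Howards, J.\ Newman, and J.\ Parsley, An infinite family of convex Brunnian links in $\R^n$, {\em Geom.\ Dedicata} 151 (2011), 97--105.

\item[{[FS]}] M.\,H.\ Freedman and R.\ Skora, Strange actions of groups on spheres, {\em J.\ Diff.\ Geom.}\ 25 (1987), 75--98.

\item[{[H1]}] H.\,N.\ Howards, Convex Brunnian links, {\em J.\ Knot Theory Ramifications} 15 (2006), 1131--1140.

\item[{[H2]}] H.\,N.\ Howards, Brunnian spheres, {\em Amer.\ Math.\ Monthly} 115 (2008), 114--124.

\item[{[H3]}] H.\,N.\ Howards, Forming the Borromean rings out of arbitrary polygonal unknots, {\em J.\ Knot Theory Ramifications} 22 (2013), 1350083.

\item[{[Ma]}] W.\,S.\ Massey, Higher order linking numbers, {\em Conf.\ on Algebraic Topology} (Chicago, 1968), 174--205. Reprinted in {\em J.\ Knot Theory Ramifications} 7 (1998), 393--414.

\item[{[Mi]}] J.\ Milnor, Link groups, {\em Ann.\ of Math.}\ 59 (1954), 177--195.

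\item[{[MN]}] H.\ Murakami and Y.\ Nakanishi, On a certain move generating link-homology, {\em Math.\ Ann.}\ 284 (1989), 75--89.

\end{list}

\end{document}
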